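\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cov}{\mathbf{Cov}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The spectral threshold for unanimity\\ in best-of-two and best-of-three voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In best-of-two voting, every vertex of a Red/Blue colored graph samples two neighbors each day and takes the majority of their colors and its own. In best-of-three voting, it takes the majority of three sampled neighbors. We determine how much spectral expansion forces these processes to reach unanimity quickly from \emph{every} initial coloring.

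Let $\lambda$ be the largest absolute value of a nontrivial eigenvalue of the random walk on an $n$-vertex graph. Cooper, Els\"asser and Radzik (2014) proved fast unanimity when one color has an initial lead of order $\lambda n$. For arbitrary colorings, Shimizu and Shiraga (2020) proved it when $\lambda=O(n^{-1/4})$.

We show that the exact threshold is $(\sqrt5-1)/2$ for best-of-two and $3/4$ for best-of-three. For any fixed $\lambda$ below the threshold, unanimity takes $O(\log n)$ days with high probability on every nearly regular graph whose degrees exceed a constant. Above the threshold it can take exponentially long. It follows that the median rule of Doerr et al., with any number of initial values, reaches consensus in $O(\log n)$ days on bounded-degree expanders, with the same sharp threshold $(\sqrt5-1)/2$.
\end{abstract}

\section{Introduction}

\subsection{Majority dynamics with sampling}

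Imagine a two-party campaign in which nobody has time to consult all their friends. Each evening, every voter calls two friends at random, and changes party if both of them support the other side. The country may start evenly divided, with each party concentrated in its own strongholds. How well connected must the friendship network be for the deadlock to break?

We model voters as vertices, friendships as edges, and the parties as the colors Red and Blue.

\begin{definition}[Best-of-two and best-of-three]
Let $G=(V,E)$ be a simple graph without isolated vertices, colored Red and Blue on day $0$, and let $k\in\{2,3\}$. In \textbf{best-of-$k$} voting, on each day every vertex samples $k$ neighbors, uniformly and with replacement, independently of everything else. If $k=2$, its color on the next day is the majority of its own color and the two sampled colors. If $k=3$, it is the majority of the three sampled colors.
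\end{definition}

These rules are also called \emph{2-Choices} and \emph{3-Majority}. They are basic consensus protocols in distributed computing; see the survey \cite{BCN}. We use the following notation.
\begin{itemize}
\item $X_t\in\{\pm1\}^V$ is the coloring on day $t$, with $+1$ for Red, and $n=|V|$.
\item $\tau$ is the first day of \textbf{unanimity}, when all vertices have the same color.
\item $P$ is the transition matrix of the simple random walk on $G$. If $1=\lambda_1\ge\dots\ge\lambda_n$ are its eigenvalues, then $\lambda(G)=\max\{|\lambda_2|,|\lambda_n|\}$.
\end{itemize}

\subsection{Main model and questions}

Both the graph and the initial coloring are chosen by an adversary, subject only to a bound on $\lambda(G)$ and a condition on the degrees. We call $G$ a \textbf{$(\lambda,d,K)$-graph} if $\lambda(G)\le\lambda$ and all its degrees lie in $[d,Kd]$. The numbers $\lambda$ and $K$ are constants, while $d$ may be constant or grow with $n$.

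\begin{question}\label{q:one}
Does a constant bound on $\lambda(G)$ guarantee that $\tau=O(\log n)$ with high probability from every initial coloring?
\end{question}

Not every constant below $1$ can work, since two loosely joined communities can sustain opposite majorities. This leads to the main question of the paper.

\begin{question}\label{q:two}
For graphs of large degree, what is the supremum of the constants that do work?
\end{question}

\subsection{Current progress and new results}

On the complete graph, Doerr, Goldberg, Minder, Sauerwald and Scheideler \cite{DGMSS} proved that best-of-two finishes in $O(\log n)$ days, and limit laws for such protocols are now known \cite{BP}. Cooper, Els\"asser and Radzik \cite{CER} proved the $O(\log n)$ bound on regular expanders, given an initial lead of order $\lambda(G)n$. With Rivera and Shiraga \cite{CERRS} they lowered the required lead to order $\lambda(G)^2n$. Other results for biased starts appear in \cite{CRRS,KR}.

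Less is known without a lead. Schoenebeck and Yu \cite{SY} treated asynchronous rules on $G(n,p)$ with $p$ constant. Shimizu and Shiraga \cite{SS1} studied two equal random communities, with edge density $p$ inside and $q\le p$ across. They found a transition from exponential to logarithmic time at $q/p=\sqrt5-2$ for best-of-two and at $q/p=1/7$ for best-of-three. Their upper bound covers all colorings when $p$ is constant. In \cite{SS2} they proved that $\tau=O(\log n)$ from every coloring of a nearly regular graph with $\lambda(G)=O(n^{-1/4})$, and that the order $\log n$ is optimal there. This hypothesis forces degrees of order at least $\sqrt n$, and leaves both questions open.

We answer Question \ref{q:two}, and with it Question \ref{q:one}. Let
\[
\Lambda_2=\frac{\sqrt5-1}{2},\qquad \Lambda_3=\frac34 .
\]

\begin{theorem}\label{thm:main}
Consider best-of-$k$ voting with $k\in\{2,3\}$.
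\begin{enumerate}
\item[(a)] For every $0<\lambda<\Lambda_k$ and $K\ge1$ there are constants $d_0$ and $C$ such that, on every $(\lambda,d,K)$-graph with $d\ge d_0$ and from every initial coloring,
\[
\Pr(\tau>C\log n)\le n^{-2}.
\]
\item[(b)] For every $\lambda>\Lambda_k$ there are constants $d_0$ and $c>0$ such that, for each integer $d\ge d_0$, there are arbitrarily large $d$-regular graphs with $\lambda(G)\le\lambda$, and initial colorings of them, for which $\Pr(\tau\le e^{cn})\le e^{-cn}$.
\end{enumerate}
\end{theorem}

The main contribution is part (a). Part (b) is a bounded-degree version of the example in \cite{SS1}; regular graphs of this shape also appear in \cite{CNS}. We make no claim at $\lambda=\Lambda_k$ or for small degrees.

Part (a) applies, with high probability over the graph, in each of the following cases.
\begin{itemize}
\item Random $d$-regular graphs with $d_0\le d\le n/2$, for which $\lambda(G)=O(d^{-1/2})$ \cite{Fr,CGJ,TY}. The range in \cite{SS2} is $d=\Omega(\sqrt n)$.
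\item $G(n,p)$ with $p\ge(1+\eps)n^{-1}\log n$, for which $\lambda(G)=o(1)$ \cite{HKP} and all degrees are $\Theta_\eps(np)$. This reaches the connectivity threshold, while \cite{SS2} needs $p=\Omega(n^{-1/2})$.
\item The two-community model with $p\gg n^{-1}\log n$ and $q/p$ fixed above the transition, for which $\lambda(G)=\frac{p-q}{p+q}+o(1)$ \cite{CR}. This removes the assumption in \cite{SS1} that $p$ is constant.
\end{itemize}

The theorem also covers the \textbf{median rule} of \cite{DGMSS}. Here every vertex holds a real number, and replaces it each day by the median of that number and those of two sampled neighbors.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}(a) with $k=2$, the median rule reaches consensus from any initial values within $C\log n$ days, with probability at least $1-1/n$. The constant $\Lambda_2$ cannot be increased.
\end{corollary}

\begin{proof}
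For a real number $z$, color a vertex Red when its value exceeds $z$. This coloring follows best-of-two voting. As $z$ varies, there are at most $n-1$ nonconstant initial colorings, and all values agree once each of them has become unanimous. A union bound gives the first assertion. The second is Theorem \ref{thm:main}(b).
\end{proof}

\subsection{Theoretical limits and the role of defectors}

\emph{Why do earlier arguments stop at $n^{-1/4}$?} They follow the lead of one color. The spectrum determines the expected lead on the next day up to an error of order $\lambda^2n$, while chance creates a lead of order $\sqrt n$. The error dominates once $\lambda\gg n^{-1/4}$.

We take our starting point from the work of Kim and Tran \cite{KT} on deterministic majority dynamics on $G(n,p)$, which refines that of Chakraborti, Kim, Lee and Tran \cite{CKLT}. They compare a balanced coloring with a copy in which a few \emph{defectors} have changed sides. Since the dynamics is monotone, the effects of the defectors never cancel, and can be bounded from below by counting nearly tied vertices. They follow these effects for two days.

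We follow them for order $\log n$ days. Our reference is the actual trajectory, for as long as neither color dominates. A defector changes the decision of a neighbor that samples it and whose other two votes are tied. We show that the total effect of single defectors grows exponentially along such a trajectory. But no defector can change the final share of Red by more than $1$, so long undecided trajectories must be rare. The lead itself is never estimated.

\emph{Where do the constants come from?} Exponential growth requires that the averaged dynamics have no stable state in which both colors survive. For two equal communities, such a state appears exactly when the second eigenvalue passes $\Lambda_k$. The second ingredient of the proof is an inequality showing that no other graph can produce one sooner.

Section \ref{sec:main} deduces Theorem \ref{thm:main} from four technical lemmas, which are proved in Section \ref{sec:tech}. Section \ref{sec:ineq} contains the inequality just mentioned.

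\section{Proof of main results}\label{sec:main}

\subsection{Notation and proof sketch}

Except in Section \ref{sec:slow}, we fix $k$, $K$ and $\lambda<\Lambda:=\Lambda_k$, and $G$ is a $(\lambda,d,K)$-graph. Constants may depend on $k$, $K$ and $\lambda$, but not on $G$, $d$ or the coloring. Since $n>d$, taking $d$ large also makes $n$ large.
\begin{itemize}
\item Let $\pi(v)=\deg(v)/2|E|$, so that $1/(Kn)\le\pi(v)\le K/n$. We write $\av f=\sum_v\pi(v)f(v)$, and take all norms $\|f\|_p$ with respect to $\pi$. Products and functions of vectors are taken coordinatewise.
\item The operator $P$ is self-adjoint on $L^2(\pi)$, preserves $\av\cdot$, and has norm $1$ on every $L^p(\pi)$. Its entries are at most $1/d$, its column sums are at most $K$, and
\begin{equation}\label{eq:exp}
\|Pf\|_2^2\le\av f^2+\lambda^2\bigl(\|f\|_2^2-\av f^2\bigr).
\end{equation}
\item A coloring $X$ is \emph{contested} if $|\av X|\le0.98$.
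\item An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-cn}$ whenever $d\ge d_0$. Here $C,c,d_0>0$ may also depend on the numerical parameters of the statement at hand.
\item We use McDiarmid's inequality \cite{McD}: if changing any one of $n$ independent variables changes $Z$ by at most $B/n$, then $\Pr(Z\ge\E Z+\eps)\le\exp(-2\eps^2n/B^2)$.
\end{itemize}

Given $X_t$, the colors on the next day are independent, and their mean vector is $\phi(X_t,PX_t)$. The table lists $\phi$, its partial derivatives $a=\partial_s\phi$ and $b=\partial_x\phi$, and the solution $s=F(x)$ of $\phi(s,x)=s$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
 & $\phi(s,x)$ & $a(x)$ & $b(s,x)$ & $F(x)$\\
\midrule
$k=2$ & $x+s(1-x^2)/2$ & $(1-x^2)/2$ & $1-sx$ & $2x/(1+x^2)$\\
$k=3$ & $(3x-x^3)/2$ & $0$ & $3(1-x^2)/2$ & $(3x-x^3)/2$\\
\bottomrule
\end{tabular}
\end{center}
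In both cases $F$ is an odd increasing bijection of $[-1,1]$, and
\begin{equation}\label{eq:ids}
\phi(s,x)=a(x)s+(1-a(x))F(x),\qquad b(F(x),x)=(1-a(x))F'(x).
\end{equation}
For $s,x\in[-1,1]$ we also have
\begin{equation}\label{eq:bds}
0\le a\le\tfrac12,\qquad 1-|x|\le b\le2,\qquad 1-|\phi(s,x)|\ge\tfrac12(1-|x|)^2 .
\end{equation}
The last bound holds because a vertex adopts a color whenever its first two samples both have it.

The proof of Theorem \ref{thm:main}(a) has two steps.
\begin{itemize}
\item \emph{Breaking the deadlock.} The coloring stops being contested within $O(\log n)$ days.
\item \emph{Landslide.} From a coloring that is not contested, the minority dies out within $O(\log n)$ days.
\end{itemize}

\subsection{The contested days}

The first step is the following lemma.

\begin{lemma}\label{lem:escape}
There are constants $C$ and $d_0$ such that for $d\ge d_0$ and any $X_0$, the probability that $X_t$ is contested for all $t\le C\log n$ is at most $n^{-3}$.
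\end{lemma}

We first describe how the effect of a defector is passed on. Let $X^u$ be the coloring $X$ with the color of $u$ reversed. Put $\mu=\phi(X,PX)$ and $\mu^u=\phi(X^u,PX^u)$, and define a nonnegative matrix by
\[
J_X(v,u)=\tfrac12|\mu^u(v)-\mu(v)|.
\]
Then $J_X(v,v)=a(PX(v))$, and $J_X(v,u)\le2P(v,u)$ for $u\ne v$. Thus $J_X$ has norm at most $3$ on every $L^p(\pi)$.

A defector also changes the law of the surrounding colors, and we pay for this with a discount. Let $Y$ be the coloring that follows $X$. For $w\ne u$, the likelihood ratio
\[
\ell_{u,w}=\frac{1+Y(w)\mu^u(w)}{1+Y(w)\mu(w)}
\]
is almost surely well defined. Fix an order on $V$ and let
\[
L(u)=\min_I\prod_{w\in I}\ell_{u,w}\in[0,1],
\]
where $I$ ranges over the initial segments of $V\setminus\{u\}$, including the empty one and the whole set. Write $L_t$ for this vector when $(X,Y)=(X_t,X_{t+1})$. The \textbf{defector weights} started on day $j$ are
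\begin{equation}\label{eq:W}
W_j=\one,\qquad W_{t+1}=J_{X_t}(L_tW_t)\quad(t\ge j).
\end{equation}
The first technical lemma says that they cannot be large on average.

\begin{lemma}\label{lem:cap}
For all $N\ge j$ we have $\E\av{W_N}\le n$.
\end{lemma}

To bound the weights from below, we compare the process with an averaged one.

\begin{definition}
Given $s_0\in[-1,1]^V$ and $\rho_0\in[0,\infty)^V$, the \textbf{profile} $s_t$ and the \textbf{response} $\rho_t$ are defined by
\[
x_t=Ps_t,\qquad s_{t+1}=\phi(s_t,x_t),\qquad \rho_{t+1}=a(x_t)\rho_t+b(s_t,x_t)P\rho_t .
\]
\end{definition}

The response is linear and increasing in $\rho_0$, and $\rho_{t+1}\ge(1-|x_t|)P\rho_t$ by \eqref{eq:bds}. The second lemma says that it grows on most of the graph. This is where the exact value of $\Lambda$ is needed.

\begin{lemma}\label{lem:growth}
There are constants $\theta\in(0,10^{-6}]$ and $r\in\mathbb N$ with the following property. If $|\av{s_t}|\le0.99$ for all $t\le r$ and $\pi(\rho_0\ge1)\ge1-\theta$, then
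\[
\pi\bigl((1-|x_r|)P\rho_r\ge4\bigr)\ge1-\theta/2 .
\]
\end{lemma}

The last two lemmas say that the comparison is accurate for a bounded number of days, and that the discount is mild.

\begin{lemma}\label{lem:track}
Let $r\in\mathbb N$ and $\eps>0$. Fix any coloring $X_0$ and any $\rho_0\in[0,1]^V$. Let $s_0=X_0$, $U_0=\rho_0$ and $U_{t+1}=J_{X_t}U_t$. Then w.o.p.
\[
\max_{t\le r}\|PX_t-x_t\|_1\le\eps
\quad\text{and}\quad
\bigl\|\bigl((1-|x_r|)P\rho_r-U_{r+1}\bigr)_+\bigr\|_1\le\eps .
\]
\end{lemma}

\begin{lemma}\label{lem:discount}
For every $\eps>0$ there is $j\in\mathbb N$ such that, if $X_0$ is contested, then w.o.p. $\av{1-L_j}\le\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Take $\theta$ and $r$ from Lemma \ref{lem:growth}, let $\eps=\theta/(1+(r+1)3^{r+1})$, and take $j$ from Lemma \ref{lem:discount}. Start the weights on day $j$, and put
\[
t_i=j+i(r+1),\qquad A_i=\{W_{t_i}\ge2^i\},\qquad I=\lceil5\log_2n\rceil,\qquad N=t_I .
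\]
The set $A_i$ is determined by the colorings up to day $t_i$. Let $\mathcal G$ be the event that both of the following hold.
\begin{itemize}
\item For each $i<I$, the conclusion of Lemma \ref{lem:track} holds for the process restarted on day $t_i$ with $\rho_0=\one_{A_i}$.
\item For each $t$ with $j\le t<N$ such that $X_{t-j}$ is contested, $\av{1-L_t}\le\eps$.
\end{itemize}
By the Markov property and a union bound, $\Pr(\mathcal G^c)\le CNe^{-cn}$.

Suppose that $\mathcal G$ holds and that $X_0,\dots,X_N$ are all contested. We show by induction that $\pi(A_i)\ge1-\theta$ for $i\le I$. We have $A_0=V$. Assume the bound for some $i<I$, and let $s_t,x_t,\rho_t,U_t$ refer to the restart on day $t_i$. For $t\le r$,
\[
|\av{s_t}|=|\av{x_t}|\le|\av{PX_{t_i+t}}|+\eps\le0.99,
\]
so Lemma \ref{lem:growth} applies.

Let $\widetilde W_0=\one_{A_i}$ and $\widetilde W_{t+1}=J_{X_{t_i+t}}(L_{t_i+t}\widetilde W_t)$. Then $W_{t_i+t}\ge2^i\widetilde W_t$. Since $\|U_t\|_\infty\le3^t$, we have
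\[
\|U_{t+1}-\widetilde W_{t+1}\|_1\le3\|U_t-\widetilde W_t\|_1+3^{t+1}\eps\qquad(t\le r).
\]
Hence $\|U_{r+1}-\widetilde W_{r+1}\|_1\le(r+1)3^{r+1}\eps$, and so
\[
\bigl\|\bigl((1-|x_r|)P\rho_r-\widetilde W_{r+1}\bigr)_+\bigr\|_1\le\theta .
\]
By Markov's inequality, the set on which $(1-|x_r|)P\rho_r\ge4$ but $\widetilde W_{r+1}<2$ has measure at most $\theta/2$. Together with Lemma \ref{lem:growth}, this gives $\pi(A_{i+1})\ge1-\theta$ and completes the induction.

Thus $\av{W_N}\ge2^{I-1}\ge n^5/2$. By Lemma \ref{lem:cap}, this has probability at most $2n^{-4}$. Since $N=O(\log n)$, adding $\Pr(\mathcal G^c)$ gives at most $n^{-3}$ when $d_0$ is large.
\end{proof}

\subsection{The landslide}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:escape}, the strong Markov property and symmetry, it suffices to show the following: if the Blue set $B$ has $\pi(B)\le0.01$, then it vanishes within $O(\log n)$ days with probability at least $1-n^{-3}$.

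Let $y=P\one_B$, and let $p(v)$ be the probability that $v$ is Blue on the next day. Put $Z=\pi(B)$ if $k=2$, and $Z=\|y\|_2^2\le\pi(B)$ if $k=3$. Let $Z'$ be the value of $Z$ on the next day, and suppose $Z\le0.01$.

If $k=2$, then $p=y^2+2y(1-y)\one_B\le y^2+\one_B/2$. By \eqref{eq:exp},
\[
\E Z'\le\bigl(Z+\lambda^2+\tfrac12\bigr)Z\le0.9Z .
\]
If $k=3$, then $p=3y^2-2y^3\le\min\{3y^2,9y/8\}$. By independence and \eqref{eq:exp}, for $d\ge100$,
\[
\E Z'\le\|Pp\|_2^2+\frac{\av p}{d}\le9Z^2+\Bigl(\frac{27}{32}\Bigr)^2Z+\frac{3Z}{d}\le0.9Z .
\]
In both cases, changing one new color changes $Z'$ by at most $2K/n$, so $\Pr(Z'>0.01)\le e^{-cn}$ by McDiarmid's inequality. Also $Z\ge(Kn)^{-2}$ unless $B$ is empty. Hence the probability that a Blue vertex remains after $t$ days is at most $(Kn)^2\,0.9^t+te^{-cn}$. This is at most $n^{-3}$ for a suitable $t=O(\log n)$.
\end{proof}

\subsection{Above the threshold}\label{sec:slow}

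Let $x_*\in(0,1)$ solve $F'(x_*)=1$. Then $x_*^2=\sqrt5-2$ for $k=2$ and $x_*^2=1/3$ for $k=3$. In both cases $x_*/F(x_*)=\Lambda_k$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix $\nu$ with $\Lambda_k<\nu<\min\{\lambda,1\}$. The ratio $x/F(x)$ increases to $1$ on $(0,1]$, so there is $z\in(x_*,1)$ with $z=\nu F(z)$. Let $\sigma=F(z)$. Then $\phi(\sigma,z)=\sigma$. Since $F'(z)<1$, \eqref{eq:ids} gives $a(z)+b(\sigma,z)<1$. Hence there are $\eps,\beta>0$, with $\sigma\pm\eps$ and $z\pm\eps$ in $(0,1)$, such that
\begin{equation}\label{eq:trap}
|\phi(s,x)-\sigma|\le(1-\beta)\eps\qquad\text{whenever }|s-\sigma|\le\eps\text{ and }|x-z|\le\eps .
\end{equation}

Let $d$ be large, $d_1=\lfloor(1+\nu)d/2\rfloor$ and $d_2=d-d_1$. By Friedman's theorem \cite{Fr}, for all large even $N$ there are $d_i$-regular graphs on $N$ vertices whose adjacency matrices $A_i$ have all nontrivial eigenvalues at most $3\sqrt{d_i}$ in absolute value. Let $G$ have $n=2N$ vertices and adjacency matrix
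\[
\begin{pmatrix}A_1&A_2\\A_2&A_1\end{pmatrix}.
\]
On vectors that are constant on each half, $P$ has eigenvalues $1$ and $(d_1-d_2)/d\in[\nu-2/d,\nu]$. On their orthogonal complement, $P$ has norm at most $6/\sqrt d$. Thus $\lambda(G)\le\lambda$.

Let $m_1$ and $-m_2$ be the averages of a coloring $X$ on the two halves. Then $PX$ is within $O(d^{-1/2})$, in $L^2(\pi)$, of the vector that equals $\frac{1+\nu}{2}m_1-\frac{1-\nu}{2}m_2$ on the first half and $\frac{1-\nu}{2}m_1-\frac{1+\nu}{2}m_2$ on the second. Since $\phi$ is affine in $s$ and Lipschitz in $x$, the next value of $m_1$ has mean
\[
\phi\Bigl(m_1,\ \tfrac{1+\nu}{2}m_1-\tfrac{1-\nu}{2}m_2\Bigr)+O(d^{-1/2}),
\]
and symmetrically for $m_2$. If $m_1$ and $m_2$ are within $\eps$ of $\sigma$, then by \eqref{eq:trap} both means are within $(1-\beta/2)\eps$ of $\sigma$ for large $d$. By McDiarmid's inequality, the new values are again within $\eps$ of $\sigma$ except with probability $e^{-2cn}$, for a constant $c>0$ and large $n$. No such coloring is unanimous. Start from one and take a union bound over $e^{cn}$ days.
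\end{proof}

\section{Proof of technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:cap}}

For a function $g$ on colorings, let $Tg(X)=\E[g(X_1)\mid X_0=X]$ and
\[
\nabla_ug(X)=\tfrac12X(u)\bigl(g(X)-g(X^u)\bigr).
\]
This does not depend on $X(u)$, and $g$ is increasing exactly when all $\nabla_ug$ are nonnegative. We change one coordinate at a time, as in the proof of the Margulis--Russo formula.

\begin{proof}[Proof of Lemma \ref{lem:cap}]
Let $g$ be increasing, and fix $X$ and $u$. List $V\setminus\{u\}$ in the fixed order and put $u$ last. Let $\E_v$ denote expectation for independent colors whose means are given by $\mu^u$ on the vertices listed before $v$, and by $\mu$ elsewhere. Telescoping gives
\[
Tg(X^u)-Tg(X)=\sum_v\bigl(\mu^u(v)-\mu(v)\bigr)\,\E_v[\nabla_vg].
\]
Since $a,b\ge0$, every nonzero difference $\mu^u(v)-\mu(v)$ has the sign of $-X(u)$. Therefore
\[
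\nabla_uTg(X)=\sum_vJ_X(v,u)\,\E_v[\nabla_vg],
\]
and in particular $Tg$ is increasing.

Let $Y$ be the coloring that follows $X$. Since $\nabla_vg\ge0$, discarding the outcomes that are impossible for $Y$ gives
\[
\E_v[\nabla_vg]\ge\E\Bigl[\nabla_vg(Y)\prod_{w\text{ before }v}\ell_{u,w}\Bigr]\ge\E[L(u)\nabla_vg(Y)].
\]
Consequently
\begin{equation}\label{eq:onestep}
\nabla_uTg(X)\ge\E\Bigl[\sum_vJ_X(v,u)L(u)\nabla_vg(Y)\Bigr].
\end{equation}

Now let $g_N(X)=\av X$ and $g_t=Tg_{t+1}$ for $t<N$. These functions are increasing and bounded by $1$ in absolute value. The vector $W_t$ is nonnegative and determined by $X_0,\dots,X_t$. So \eqref{eq:W} and \eqref{eq:onestep} show that
\[
\E\sum_uW_t(u)\nabla_ug_t(X_t)
\]
is nonincreasing for $j\le t\le N$. It is at most $n$ for $t=j$, and equals $\E\av{W_N}$ for $t=N$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:growth}}

Nothing in this subsection is random. We show that the response loses at most a bounded factor in a bounded time, that the profile is nearly periodic on all but boundedly many days, and that the response grows while the profile is nearly periodic.

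\subsubsection{Step 1: The response spreads}

\begin{claim}\label{cl:spread}
For each $\delta\in(0,10^{-6}]$ there is $j_0$ such that for each $j\ge j_0$ there is $\eta\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\pi(\rho_0\ge\delta,\ |s_0|\le1-\delta)\ge\delta$, then $\pi(P\rho_j\ge\eta,\ |x_j|\le1-\eta)\ge1-\delta$.
\item[(ii)] If $|\av{s_0}|\le0.99$ and $\pi(\rho_0\ge1)\ge1-10^{-6}$, then $\pi(P\rho_{j+1}\ge\eta,\ |x_{j+1}|\le1-\eta)\ge1-\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $h(\alpha)=\alpha/(\alpha+\frac9{16}(1-\alpha))$, an increasing function on $[0,1]$. If $\pi(S)\ge\alpha>0$ and $\beta\in(0,1)$, then \eqref{eq:exp} and the Paley--Zygmund inequality give
\[
\pi(P\one_S\ge\beta\alpha)\ge(1-\beta)^2h(\alpha).
\]
The iterates of $h$ starting from $\delta$ increase to $1$. Choose $j_0$ so that the $j_0$-th iterate exceeds $1-\delta$. Given $j\ge j_0$, choose $\beta$ so small that the sequence $\alpha_0=\delta$, $\alpha_{t+1}=(1-\beta)^2h(\alpha_t)$ has $\alpha_{j+1}\ge1-\delta$.

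Put $\eta_0=\delta$, $\eta_{t+1}=(\beta\alpha_t\eta_t)^2/2$ and $S_t=\{\rho_t\ge\eta_t,\ |s_t|\le1-\eta_t\}$. If $\pi(S_t)\ge\alpha_t$, then on a set of measure at least $\alpha_{t+1}$ we have $P\one_{S_t}\ge\beta\alpha_t$, and therefore
\[
P\rho_t\ge\beta\alpha_t\eta_t,\qquad 1-|x_t|\ge P(1-|s_t|)\ge\beta\alpha_t\eta_t .
\]
By \eqref{eq:bds}, this set lies in $S_{t+1}$. Induction proves (i) with $\eta=\beta\alpha_j\eta_j$.

In case (ii), \eqref{eq:exp} gives $\av{1-x_0^2}\ge\frac7{16}(1-0.99^2)>0.008$. So $\av{1-|x_0|}>0.004$, and $1-|x_0|\ge0.002$ on a set of measure at least $0.002$. By Markov's inequality, $\pi(P\rho_0<1/2)\le2\cdot10^{-6}$. By \eqref{eq:bds}, we thus have $\rho_1\ge0.001$ and $|s_1|\le1-2\cdot10^{-6}$ on a set of measure at least $0.001$. Now apply (i) from day $1$.
\end{proof}

\subsubsection{Step 2: The profile is nearly periodic}

The period is $k-1$. The energies below are those used for neural networks by Hopfield \cite{Ho} and by Marcus and Westervelt \cite{MW}; the period-two argument goes back to Goles and Olivos \cite{GO}.

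\begin{claim}\label{cl:energy}
Every profile satisfies $\sum_{t\ge0}\|s_{t+k-1}-s_t\|_2^2\le25$.
\end{claim}

\begin{proof}
Let $\Phi(s)=\int_0^sF^{-1}(z)\,dz\in[0,1]$.

For $k=3$, let $\mathcal E_t=\av{\Phi(s_t)+\Phi(s_{t+1})-s_tPs_{t+1}}\in[-1,3]$. We have $x_{t+1}=\Phi'(s_{t+2})$, and all difference quotients of $\Phi'$ are at least $2/3$. Hence
\[
\mathcal E_t-\mathcal E_{t+1}=\av{\Phi(s_t)-\Phi(s_{t+2})-x_{t+1}(s_t-s_{t+2})}\ge\tfrac13\|s_t-s_{t+2}\|_2^2,
\]
and the sum is at most $12$.

For $k=2$, let $\mathcal E_t=\av{\Phi(s_t)-\frac12s_tPs_t}\in[-\frac12,\frac32]$. Write $\Delta=s_{t+1}-s_t=\omega(F(x_t)-s_t)$, where $\omega=(1+x_t^2)/2\le1$. Then
\[
\mathcal E_t-\mathcal E_{t+1}=\Bigl\langle\int_{s_t}^{s_t+\Delta}\bigl(x_t-F^{-1}(z)\bigr)\,dz\Bigr\rangle+\tfrac12\av{\Delta\,P\Delta}.
\]
For $x,y\in[-1,1]$ we have $1-xy\le1+|y|\le\frac54(1+y^2)$, and so
\[
|F(x)-F(y)|=\frac{2(1-xy)|x-y|}{(1+x^2)(1+y^2)}\le\frac{5|x-y|}{2(1+x^2)} .
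\]
The integrand therefore has absolute value at least $\frac45\omega|F(x_t)-z|$. It has the sign of $\Delta$, because $z$ lies between $s_t$ and $F(x_t)$. So the integral is at least $\frac45(1-\frac\omega2)\Delta^2\ge\frac25\Delta^2$. Also $\av{\Delta\,P\Delta}\ge-\lambda\|\Delta\|_2^2\ge-0.62\|\Delta\|_2^2$. Thus $\mathcal E_t-\mathcal E_{t+1}\ge0.09\|\Delta\|_2^2$, and the sum is at most $23$.
\end{proof}

\subsubsection{Step 3: Nearly periodic profiles are unstable}

Let
\[
\psi(x)=\frac{F'(x)-1}{F'(x)+1}.
\]
We need the following inequality, which is proved in Section \ref{sec:ineq}.

\begin{lemma}\label{lem:moment}
There is a constant $\gamma\in(0,0.1]$ such that $\E\psi(\xi)\ge\gamma$ for every random variable $\xi\in[-1,1]$ with
\[
|\E\xi|\le0.99,\qquad|\E F(\xi)-\E\xi|\le\gamma,\qquad\Cov\bigl(\xi+F(\xi),\ \xi-\lambda F(\xi)\bigr)\le\gamma .
\]
\end{lemma}

From now on, let $\theta=\frac18(\gamma/64)^2\le10^{-6}$.

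\begin{claim}\label{cl:quiet}
For every $M>0$ there are an integer $m\ge2$ and $\eps>0$ with the following property. Suppose that $|\av{s_0}|,|\av{s_1}|\le0.99$, that $\|s_{t+k-1}-s_t\|_2\le\eps$ for $0\le t\le m$, and that $\pi(\rho_0\ge1)\ge1-\theta$. Then
\[
\pi(\rho_m\ge M,\ |s_m|\le1-\theta)\ge\theta .
\]
\end{claim}

\begin{proof}
Choose an even $q\ge2$ with $(1+\gamma/2)^q>144(M+1)$, let $m=(k-1)q$, and let $\eps$ be sufficiently small. By monotonicity we may assume that $\rho_0=\one_A$, where $\pi(A)\ge1-\theta$.

\smallskip\noindent\emph{The spectral constraint.}
Give $V\times\{0,1\}$ the product of $\pi$ and the uniform measure. Define $\xi(v,i)=x_i(v)$ and $\zeta(v,i)=s_{1-i}(v)$. Then $\E\xi=\E\zeta\in[-0.99,0.99]$. By \eqref{eq:ids} and near periodicity, $\|F(\xi)-\zeta\|_2=O(\eps)$.

We have $\xi=\widehat P\zeta$, where $\widehat Pf(\cdot,i)=Pf(\cdot,1-i)$. The operator $\widehat P$ is self-adjoint. On functions of mean zero its eigenvalues are $-1,\pm\lambda_2,\dots,\pm\lambda_n$, so $(\widehat P+1)(\widehat P-\lambda)$ is negative semidefinite there. Testing it on $\zeta-\E\zeta$ gives $\Cov(\xi+\zeta,\xi-\lambda\zeta)\le0$. Thus Lemma \ref{lem:moment} applies to $\xi$.

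For $i=0,1$, put $D_i=F'(x_i)\in[0,2]$ and $f_i=1+\psi(x_i)=2D_i/(1+D_i)\in[0,\frac43]$. We have shown that
\begin{equation}\label{eq:gain}
\av{f_0-1}+\av{f_1-1}\ge2\gamma .
\end{equation}

\smallskip\noindent\emph{Freezing the coefficients.}
Let $\omega=1-a(x_1)\in[\frac12,1]$, and define a nonnegative matrix $R$ by
\[
Rf=(1-\omega)f+\omega D_1Pf\quad(k=2),\qquad Rf=D_1P(D_0Pf)\quad(k=3).
\]
Let $t\le m$. If $k=3$, then $\|x_t-x_{t\bmod2}\|_2\le m\eps$. If $k=2$, then $\|x_t-x_1\|_2$ and $\|s_t-F(x_1)\|_2$ are $O(m\eps)$. The functions $a$ and $b$ are Lipschitz and $\|\rho_t\|_\infty\le3^t$, so \eqref{eq:ids} gives $\|\rho_m-R^q\rho_0\|_2=O_m(\eps)$. In both cases $\|x_{m-1}-x_1\|_2\le m\eps$. Hence the set
\[
B=\{|\rho_m-R^q\rho_0|>1\}\cup\{|x_{m-1}-x_1|>\gamma/128\}
\]
has measure at most $\theta$.

The space of functions supported on $\{D_1>0\}$ is invariant under $R$. On this space, $R$ is self-adjoint for the inner product $[f,g]=\av{fg/(\omega D_1)}$. Here and below, $0/0=0$.

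\smallskip\noindent\emph{A test function.}
Suppose that $B'=\{\rho_m\ge M,\ |s_m|\le1-\theta\}$ has measure less than $\theta$. Let
\[
S=\bigl(A\cap\{|x_1|\le1-\gamma/64\}\bigr)\setminus(B\cup B'),\qquad f=f_1\one_S .
\]
On $S$ we have $|x_{m-1}|\le1-\gamma/128$, so $|s_m|\le1-\theta$ by \eqref{eq:bds}. Therefore $\rho_m<M$ and $R^q\rho_0\le M+1$ on $S$. Since $f\le2\rho_0$ and $f/(\omega D_1)\le4$, it follows that
\begin{equation}\label{eq:upper}
[f,R^qf]\le8(M+1).
\end{equation}

We now bound the same quantity from below. Since $F'(x)\le4(1-|x|)$, we have $f_1\le\gamma/8$ wherever $|x_1|>1-\gamma/64$. Thus
\begin{equation}\label{eq:trim}
\av{f_1-f}\le\gamma/8+4\theta\le\gamma/4 .
\end{equation}
For any $g$ and $h$ we have $2\av{(g-1)P(h-1)}\ge-\|g-1\|_2^2-\|h-1\|_2^2$, which rearranges to
\begin{equation}\label{eq:form}
2\av{gPh}\ge\av{4g-g^2-2}+\av{4h-h^2-2}.
\end{equation}
Moreover, if $g$ equals either $0$ or $2D/(1+D)$ at each vertex, then
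\begin{equation}\label{eq:algebra}
4g-g^2-2=g^2/D+2(g-1).
\end{equation}

If $k=3$, then $\omega=1$, and \eqref{eq:form}, \eqref{eq:algebra}, \eqref{eq:gain} and \eqref{eq:trim} give
\[
[f,Rf]=\av{D_0(Pf)^2}\ge2\av{f_0Pf}-\av{f_0^2/D_0}\ge[f,f]+2\av{f_0-1}+2\av{f-1}\ge[f,f]+\gamma .
\]
If $k=2$, then $\|f_0-f_1\|_2=O(\eps)$, so \eqref{eq:gain} gives $\av{f_1-1}\ge3\gamma/4$. Taking $g=h=f$ in \eqref{eq:form}, we obtain
\[
[f,Rf]-[f,f]=\av{fPf}-\av{f^2/D_1}\ge2\av{f-1}\ge\gamma .
\]

In both cases $[f,f]\le2$, because $f_1^2/D_1\le1$. By \eqref{eq:gain}, \eqref{eq:trim} and $f_0\le\frac43$, we have $\av f\ge\frac13$, so $[f,f]\ge\av{f^2}/2\ge\frac1{18}$. Since $q$ is even, the spectral theorem and Jensen's inequality give
\[
[f,R^qf]\ge[f,f]\Bigl(\frac{[f,Rf]}{[f,f]}\Bigr)^q\ge\frac{(1+\gamma/2)^q}{18}>8(M+1).
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\subsubsection{Combining the steps}

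\begin{proof}[Proof of Lemma \ref{lem:growth}]
Let $Q_t$ be the largest number such that $\pi(\rho_t\ge Q_t)\ge1-\theta$, so that $Q_0\ge1$. Apply Claim \ref{cl:spread} with $\delta=\theta/2$, and let $\eta_1$ be the constant for $j=j_0$. Take $m$ and $\eps$ from Claim \ref{cl:quiet} with $M=2/\eta_1^2$. Let $w=m+j_0+1$, and let $\eta_2$ be the constant of Claim \ref{cl:spread} for $j=w-2$.

Divide time into windows of $w$ days, and consider a window that starts on day $t$ and on which $|\av{s_\cdot}|\le0.99$. By Claim \ref{cl:spread}(ii) and linearity,
\begin{equation}\label{eq:window}
\pi\bigl((1-|x_{t+w-1}|)P\rho_{t+w-1}\ge\eta_2^2Q_t\bigr)\ge1-\theta/2 .
\end{equation}
In particular $Q_{t+w}\ge\eta_2^2Q_t$.

Call the window \emph{quiet} if $\|s_{i+k-1}-s_i\|_2\le\eps$ for $t\le i\le t+m$. In a quiet window, Claim \ref{cl:quiet} followed by Claim \ref{cl:spread}(i) gives $Q_{t+w}\ge\eta_1^2MQ_t=2Q_t$.

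By Claim \ref{cl:energy}, at most $N_0=\lceil25/\eps^2\rceil$ windows are not quiet. Choose $N\ge N_0$ with $2^{N-N_0}\eta_2^{2N_0+2}\ge4$, and let $r=(N+1)w-1$. Then $\eta_2^2Q_{Nw}\ge4$, and \eqref{eq:window} with $t=Nw$ is the required bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:track}}

All vectors in this proof are bounded by a constant depending on $r$. Call a random vector $Z$ \emph{small} if, for every fixed $\eps>0$, we have $\|Z\|_1\le\eps$ w.o.p. Call it \emph{negligible} if $P(hZ)$ is small for every deterministic $h\in[-1,1]^V$, with constants that do not depend on $h$. Small vectors are negligible. Negligible vectors are closed under addition, and under multiplication by bounded deterministic vectors.

\begin{proof}[Proof of Lemma \ref{lem:track}]
The noise $Z_t=X_{t+1}-\phi(X_t,PX_t)$ is negligible. Indeed, given $X_t$, its coordinates are independent, with mean $0$ and variance at most $1$, so $\E\|P(hZ_t)\|_2^2\le1/d$. Changing one coordinate changes $\|P(hZ_t)\|_1$ by at most $2K/n$, and McDiarmid's inequality applies.

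We show by induction that $X_t-s_t$ and $U_t-\rho_t$ are negligible. Both vanish for $t=0$. If they are negligible on day $t$, then $PX_t-x_t$ and $PU_t-P\rho_t$ are small. Now
\[
X_{t+1}-s_{t+1}=Z_t+\bigl(\phi(X_t,PX_t)-\phi(X_t,x_t)\bigr)+a(x_t)(X_t-s_t),
\]
and all three terms are negligible.

Since $|\partial_x^2\phi|\le3$, for $u\ne v$ we have
\[
\bigl|J_X(v,u)-b(X(v),PX(v))P(v,u)\bigr|\le3P(v,u)/d .
\]
As $a$ and $b$ are Lipschitz, it follows that
\begin{equation}\label{eq:U}
U_{t+1}=a(x_t)U_t+b(X_t,x_t)P\rho_t+\text{(a small vector)}.
\end{equation}
Since $b(X_t,x_t)-b(s_t,x_t)=a'(x_t)(X_t-s_t)$, we get
\[
U_{t+1}-\rho_{t+1}=a(x_t)(U_t-\rho_t)+a'(x_t)(P\rho_t)(X_t-s_t)+\text{(a small vector)},
\]
which is negligible. This completes the induction and proves the first assertion. The second follows from \eqref{eq:U} with $t=r$, because $a(x_r)U_r\ge0$ and $b(X_r,x_r)\ge1-|x_r|$.
\end{proof}

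\subsection{Proof of Lemma \ref{lem:discount}}

We treat the vertices with nearly unanimous neighborhoods separately. At every other vertex, one defector barely changes the law of the new color.

\begin{proof}[Proof of Lemma \ref{lem:discount}]
Let $\delta=\min\{10^{-6},\eps/(6K+2)\}$. By Claim \ref{cl:spread}(ii), with $s_0=X_0$ and $\rho_0=\one$, there are $j$ and $\eta>0$ depending only on $\delta$ such that $\pi(|x_j|>1-2\eta)\le\delta$. By Lemma \ref{lem:track} and Markov's inequality, w.o.p. the set
\[
S=\{|PX_j|>1-\eta\}
\]
has measure at most $2\delta$. Condition on such a coloring $X=X_j$, and write $Y=X_{j+1}$ and $L=L_j$.

Define $L'$ in the same way as $L$, but omitting all factors with $w\in S$. Then
\[
L(u)\ge L'(u)\prod_{w\in S\setminus\{u\}}\min\{1,\ell_{u,w}\}\ge L'(u)-\sum_{w\in S\setminus\{u\}}(1-\ell_{u,w})_+ .
\]
If $w\ne u$ does not sample $u$, then its new color is the same under $X$ and $X^u$. Hence
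\[
(1-\ell_{u,w})_+\le\Pr\bigl(w\text{ samples }u\mid Y(w)\bigr).
\]
For each $w$, the right side sums over $u$ to at most $3$. Since $\pi(u)\le K\pi(w)$, we get $\av{L'-L}\le3K\pi(S)\le6K\delta$.

For $w\notin S$, both colors are possible, so $\E\ell_{u,w}=1$. By \eqref{eq:bds}, we also have $|\ell_{u,w}-1|\le MP(w,u)$, where $M=8/\eta^2$. The partial products that define $L'(u)$ thus form a martingale of mean $1$. Its final variance is at most $e^{M^2K/d}-1$, because $\sum_wP(w,u)^2\le K/d$. By Doob's $L^2$ inequality, for large $d$,
\[
\E\av{1-L'}\le2\bigl(e^{M^2K/d}-1\bigr)^{1/2}\le\delta .
\]

As a function of one factor $z=\ell_{u,w}$, the quantity $L'(u)$ has the form $\min\{\alpha,\beta z\}$ with $0\le\alpha\le1$ and $\beta\ge0$. So it differs from its value at $z=1$ by at most $|z-1|$. Changing $Y(w)$ therefore changes $\av{L'}$ by at most $2M\sum_u\pi(u)P(w,u)\le2MK/n$. By McDiarmid's inequality, w.o.p. $\av{1-L'}\le2\delta$, and then $\av{1-L}\le(6K+2)\delta\le\eps$.
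\end{proof}

\section{Bounds on the update functions}\label{sec:ineq}

It remains to prove Lemma \ref{lem:moment}. Let
\[
g(x)=x+F(x),\qquad\kappa(x)=x-\Lambda F(x).
\]
Let $\delta=0.045$ if $k=2$, and $\delta=1/36$ if $k=3$. Define $H(z)=z^2$ for $|z|\le\delta$, and $H(z)=2\delta|z|-\delta^2$ otherwise. The function $H$ is convex, and $H(z)\le\min\{z^2,2\delta|z|\}$. Recall $x_*$ from Section \ref{sec:slow}.

\begin{lemma}\label{lem:pointwise}
The odd function $\kappa$ takes values in $[-\delta,0]$ on $[0,x_*]$, and is increasing on $[x_*,1]$. Moreover, there is a constant $A>0$ such that on $[-1,1]$,
\begin{equation}\label{eq:pointwise}
\psi+Ag\kappa\ge\frac{2A}{1-\Lambda}H(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:pointwise} are even, so let $x\in[0,1]$ and $u=x^2$.

\smallskip\noindent\emph{Case $k=3$.}
Put $y=3u-1\in[-1,2]$. Then
\[
\kappa=\frac{xy}{8},\qquad g=\frac{x(5-u)}2,\qquad\psi=-\frac{y}{4-y}.
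\]
The minimum of $\kappa$ on $[0,1]$ is $\kappa(1/3)=-1/36$, and the first assertion follows. Also $|\kappa|\le\delta$ exactly when $y\le1/3$.

Take $A=18/7$. Using $9u(5-u)=(1+y)(14-y)$, we find
\[
56(\psi+Ag\kappa)=y^2r(y),\qquad\text{where }r(y)=13-y-\frac{14}{4-y}.
\]
So we must show that $y^2r(y)\ge1152H(\kappa)$. The function $r$ is decreasing and concave, with $r(1/3)=292/33$ and $r(2)=4$.

If $y\le1/3$, then $1152H(\kappa)=18uy^2\le8y^2\le y^2r(y)$.

If $y\ge1/3$, then $1152H(\kappa)=8xy-8/9$. By concavity, $r(y)\ge(88-26y)/9$ on $[1/3,2]$, since this holds at both ends. Also $8x\le3+16u/3=(43+16y)/9$. Therefore
\[
9\bigl(y^2r(y)-8xy+\tfrac89\bigr)\ge-26y^3+72y^2-43y+8=(2-y)\bigl(y^2+(5y-2)^2\bigr)+y>0 .
\]

\smallskip\noindent\emph{Case $k=2$.}
Put $\alpha=\sqrt5-2$, so that $\alpha^2+4\alpha=1$ and $\Lambda=(1+\alpha)/2$. With $y=(u-\alpha)/(1+u)$,
\[
\kappa=xy,\qquad g=\frac{x(3+u)}{1+u},\qquad\psi=-\frac{(u-\alpha)(u+\alpha+4)}{3+u^2}.
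\]
On $[0,x_*]$ we have $0\le-\kappa\le x(\alpha-x^2)\le2(\alpha/3)^{3/2}<0.045$. On $[x_*,1]$, both $x$ and $y$ are nonnegative and increasing. This proves the first assertion.

Take $A=(2+\alpha)/(1-\alpha)$ and $B=A/2$. Then $B>1.46$, $2A/(1-\Lambda)<15.33$, and $B(3+\alpha^2)=2\alpha+4$. The identities
\[
\frac{2u(3+u)}{(1+u)^2}-1=\frac{(u-\alpha)(u+\alpha+4)}{(1+u)^2},\qquad
B-\frac{u+\alpha+4}{3+u^2}=\frac{(u-\alpha)(B(u+\alpha)-1)}{3+u^2}
\]
give $\psi+Ag\kappa=y^2r$, where
\[
r=B(u+\alpha+4)+\frac{(1+u)^2}{3+u^2}\bigl(B(u+\alpha)-1\bigr)\ge\min\{6.18+1.46u,\ 5.52+2.92u\}.
\]
The inequality uses $\alpha>0.236$ and $(1+u)^2\le3+u^2$.

If $u\le0.44$, then $r\ge15.33u$, so $y^2r\ge15.33\kappa^2\ge15.33H(\kappa)$.

If $u\ge0.44$, then $r\ge6.8$. The ratio $y/x$ exceeds $0.21$ at $u=0.44$. It increases on $[0.44,1]$, since its logarithmic derivative in $u$ is $\frac1{u-\alpha}-\frac1{1+u}-\frac1{2u}>0$. Hence
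\[
y^2r\ge1.42\kappa\ge15.33\cdot2\delta\kappa\ge15.33H(\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Suppose that no such $\gamma$ exists. The probability measures on $[-1,1]$ are weakly compact, and all the functions involved are continuous. So there is a random variable $\xi\in[-1,1]$ with
\[
|\E\xi|\le0.99,\qquad\E F(\xi)=\E\xi,\qquad\Cov\bigl(g(\xi),\xi-\lambda F(\xi)\bigr)\le0,\qquad\E\psi(\xi)\le0 .
\]
If $\xi$ is constant, then it is a fixed point of $F$ in $(-1,1)$, and so equals $0$. This is impossible, since $\psi(0)>0$.

Thus $\xi$ is not constant. As $g$ and $F$ are strictly increasing, $\Cov(g(\xi),F(\xi))>0$. Since $\lambda<\Lambda$, it follows that
\begin{equation}\label{eq:cov}
\Cov\bigl(g(\xi),\kappa(\xi)\bigr)<0 .
\end{equation}
Let $h=\E\kappa(\xi)=(1-\Lambda)\E\xi$. Replacing $\xi$ by $-\xi$ if necessary, we may assume $h\ge0$.

Suppose $h>\delta$. By Lemma \ref{lem:pointwise}, $\kappa\le\delta$ on $[-1,x_*]$, and $\kappa$ increases on $[x_*,1]$. So there is $z\in(x_*,1]$ with $\kappa(z)=h$, and $\kappa(x)-h$ has the sign of $x-z$ throughout $[-1,1]$. Then
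\[
\Cov\bigl(g(\xi),\kappa(\xi)\bigr)=\E\bigl[(g(\xi)-g(z))(\kappa(\xi)-h)\bigr]\ge0,
\]
which contradicts \eqref{eq:cov}.

Hence $h\le\delta$, and Jensen's inequality gives $h^2=H(h)\le\E H(\kappa(\xi))$. Since $\E g(\xi)=2h/(1-\Lambda)$, taking expectations in \eqref{eq:pointwise} yields
\[
\E\psi(\xi)\ge A\Bigl(\frac{2h^2}{1-\Lambda}-\E[g(\xi)\kappa(\xi)]\Bigr)=-A\,\Cov\bigl(g(\xi),\kappa(\xi)\bigr)>0 .
\]
This contradicts $\E\psi(\xi)\le0$.
\end{proof}

\end{document}
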